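\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}}
\newcommand{\MUR}{MU_{\mathbb{R}}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RW}{\mathscr{MU}_{\mathrm{RW}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tor}{Tor}

\title{A short proof of purity for Real Wilson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Wilson showed in his thesis~\cite{W} that the spaces
\[
W_{k}=\Omega^{\infty}\Sigma^{2k}MU
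\]
have torsion free homology, concentrated in even degrees.  Ravenel and
Wilson~\cite{RW} went on to describe all of this homology at once, by
identifying it with a universal Hopf ring $\RW$.  Complex conjugation
acts on $W_{k}$, and Hill and Hopkins~\cite{HH} proved that both results
have equivariant forms.  This note gives a short proof of their theorem.

Write $\sigma$ for the sign representation of $C_{2}$ and $\rho=1+\sigma$
for the regular one.  The \emph{Real Wilson spaces} are the $C_{2}$-spaces
\[
Y_{k}=\Omega^{\infty}(S^{k\rho}\wedge\MUR),\qquad k\in\Z,
\]
where $\MUR$ is the Real bordism spectrum.  The space underlying $Y_{k}$
is $W_{k}$, and its fixed point space will be called $X_{k}$.  Let $\HZ$
be the Eilenberg--MacLane spectrum of the constant Mackey functor.  An
$\HZ$-module is \emph{pure} if it is equivalent to a wedge of modules
$\HZ\wedge S^{n\rho}$ with $n\in\Z$.

\begin{mainthm}[Hill--Hopkins]
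\label{thm:pure}
For every $k\in\Z$ the modules $\HZ\wedge Y_{k+}$ and $\HZ\wedge Y_{k}$
are pure.
\end{mainthm}

The main result of~\cite{HH} also identifies the Hopf ring structure.
Its statement involves the functor $\M$ from evenly graded free abelian
groups to pure modules which replaces a copy of $\Z$ in degree $2n$ by
$\HZ\wedge S^{n\rho}$.  The terms are explained in \S\ref{sec:hopf}
and \S\ref{sec:pure}.

\begin{mainthm}[Hill--Hopkins]
\label{thm:hopf}
There is exactly one map
\[
\M(\RW)\to\HZ\wedge Y_{\bullet+}
\]
of Hopf rings over $MU^{*}$ carrying the universal additive curve to the
curve given by the Real orientation.  This map is an isomorphism.
\end{mainthm}

The problem is to show that the mod $2$ homology of $X_{k}$ is that of
$W_{k}$ with degrees halved.  We do this by bounding its size from both
sides.  The upper bound is read off from the $E^{2}$-terms of a bar
spectral sequence and a Serre spectral sequence.  The lower bound comes
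from a formal observation (Lemma~\ref{lem:tate}): \emph{an underlying
equivalence out of a pure module is injective on the homotopy of
geometric fixed points.}  The bounds agree because
$(1+x)/(1-x^{2})=1/(1-x)$, and one induction on degree handles all $k$
together.

Much of the framework is taken from~\cite{HH}: the category of pure
modules, the passage to geometric fixed points modulo the class $u$ of
\S\ref{sec:geometric}, the fibration~\eqref{eq:fibration}, and the
Poincar\'e series of \S\ref{sec:series}.  Counting dimensions inductively
in the bar spectral sequence is the method of Chan~\cite{Chan}.  The
ingredient added here is the lower bound.  It is a relative of the
localization theorem in Smith theory, and is proved with the Tate
construction of Greenlees and May~\cite{GM}.  It removes the need for the
following parts of the original proof: the Verschiebung ideal and its
tensor decompositions, the Eilenberg--Moore argument, the theorem of
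Ravenel and Wilson on $\circ$-multiplication by $b_{1}$, the comparison
with the stable range, the control of differentials, and the double
induction.  We also construct the map of Theorem~\ref{thm:hopf} only
after purity is known.  It is then supplied by the classical universal
property, and the strengthened one which \cite{HH} imports from a
companion paper is not required.

Apart from standard tools we quote the non-equivariant results of Wilson
and Ravenel--Wilson (Theorem~\ref{thm:rw}) and a part of the computation
of the homotopy groups of $\MUR$ (Theorem~\ref{thm:hk}).  Both are inputs
to~\cite{HH} as well.  Kitchloo and Wilson obtained the homology of
$X_{k}$ from a more general theorem~\cite[Theorem~1.5]{KW}, which, as
noted in~\cite{HH}, gives another route to the result.  We do not use it.
Nor do we use the motivic Wilson space hypothesis, whose resolution by
Bachmann and Hopkins is reported in~\cite{ABH}.  For the general
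relationship between purity and the halving of degrees
see~\cite{HHP,PRS}.

The paper is arranged as follows.  Section~\ref{sec:hopf} states the
non-equivariant results.  Section~\ref{sec:equivariant} proves the lower
bound, for general $C_{2}$-spaces.  In \S\ref{sec:fixed} we map a
polynomial algebra to the homology of $X_{k}$, and in \S\ref{sec:proof}
we show that this map is an isomorphism and deduce the two theorems.
Conventions and standard tools are listed in the appendix.  Throughout,
\emph{homology has coefficients in $\F$ unless others are shown}, and
$Z'$ is the base point component of a pointed space $Z$.

\section{The Hopf ring of complex cobordism}
\label{sec:hopf}

This section collects what we need to know about the spaces $W_{k}$.

\subsection{Hopf rings and additive curves}

A \emph{Hopf ring over $MU^{*}$} in a symmetric monoidal category is a
sequence $\mathscr{H}_{k}$, $k\in\Z$, which forms a commutative graded
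$MU^{*}$-algebra in the category of cocommutative counital coalgebras.
It thus has an addition $*$, a multiplication $\circ$, and constants
$[a]$ in $\mathscr{H}_{k}$ for $a\in MU^{2k}$.

An \emph{additive curve} in a Hopf ring in graded abelian groups is a
coalgebra map $x:H_{*}(\CP^{\infty};\Z)\to\mathscr{H}_{1}$ which sends
the class of a point to $[0]$ and satisfies
\[
\mu^{*}x=\sum a_{ij}\,x_{1}^{i}x_{2}^{j}.
\]
Here $\mu$ is the multiplication of $\CP^{\infty}$, the elements $x_{1}$
and $x_{2}$ are the pullbacks of $x$ along the two projections of
$\CP^{\infty}\times\CP^{\infty}$, and the $a_{ij}$ are the coefficients
of the universal formal group law.  Write $b_{i}$ for the image under $x$
of the standard generator of $H_{2i}(\CP^{\infty};\Z)$.

By definition $\RW$ is the initial Hopf ring over $MU^{*}$ in graded
abelian groups equipped with an additive curve.  It is constructed
in~\cite{RW} by generators and relations, and is spanned by the
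$*$-products of $\circ$-products of the elements $[a]$ and $b_{i}$.

\subsection{The theorems of Wilson and Ravenel--Wilson}

\begin{thm}[{\cite[\S3]{W}, \cite[\S4, especially Corollary~4.7]{RW}}]
\label{thm:rw}
\leavevmode
\begin{enumerate}
\item For each $k$, the Pontryagin ring $H_{*}(W_{k}';\Z)$ is polynomial
on generators of positive even degree.
\item The map $\RW\to H_{*}(W_{\bullet};\Z)$ determined by the complex
orientation $\CP^{\infty}\to W_{1}$ is an isomorphism.
\end{enumerate}
\end{thm}

Recall that $\pi_{*}MU$ vanishes in odd degrees and that $\pi_{2m}MU$ is
free abelian of finite rank.  Call this rank $p(m)$; it is zero for
$m<0$.  Then $\Gamma_{k}=\pi_{0}W_{k}=MU^{2k}$ is free abelian of rank
$p(-k)$, and
\begin{equation}
\label{eq:poly}
H_{*}(W_{k};\Z)=\Z[\Gamma_{k}]\otimes H_{*}(W_{k}';\Z)
=\Z[\Gamma_{k}]\otimes\Z[y_{1},y_{2},\dots].
\end{equation}
For $n\ge1$, exactly $p(n-k)$ of the $y_{i}$ have degree $2n$.  Indeed,
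the rational homology of a connected infinite loop space is the free
graded commutative algebra on its rational homotopy, and
$\pi_{2n}W_{k}=\pi_{2(n-k)}MU$.

\section{A criterion for purity}
\label{sec:equivariant}

The goal of this section is Proposition~\ref{prop:criterion}, which gives
both the lower bound and a test for purity.

\subsection{Pure modules}
\label{sec:pure}

The next lemma is well known, and appears in~\cite[\S3]{HH}.  Write
$\U(P)$ for the homotopy of the spectrum underlying a module $P$.

\begin{lem}
\label{lem:pure}
The functor $\U$ is a symmetric monoidal equivalence from the homotopy
category of pure modules to the category of evenly graded free abelian
groups.  The module $\HZ\wedge\CP^{\infty}_{+}$ is pure.
\end{lem}

\begin{proof}
Let $n\ge1$.  The sphere $S^{n\rho}=\Sigma^{n}S^{n\sigma}$ has an
equivariant cell structure whose only $0$-cell is the base point, so
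$\pi^{C_{2}}_{-n\rho}\HZ=\pi_{0}^{C_{2}}(\HZ\wedge S^{n\rho})=0$.  Its
orbit space is the suspension of a connected space, so
\[
\pi^{C_{2}}_{n\rho-i}\HZ=\tilde H^{i}(S^{n\rho}/C_{2};\Z)=0
\qquad\text{for } i=0,1.
\]
Restriction identifies $\pi^{C_{2}}_{0}\HZ$ with $\Z$.  It follows that
$\U$ is bijective on maps $\HZ\wedge S^{l\rho}\to\HZ\wedge S^{m\rho}$ for
all $l,m\in\Z$, and hence, spheres being compact, on maps between
arbitrary pure modules.  It is plainly essentially surjective, and it is
symmetric monoidal by the K\"unneth theorem.

Since $\CP^{n}/\CP^{n-1}=S^{n\rho}$, there is a cofibration sequence
\[
\HZ\wedge S^{n\rho-1}\to\HZ\wedge\CP^{n-1}_{+}\to\HZ\wedge\CP^{n}_{+}.
\]
By induction the first map lies in
$\bigoplus_{0\le j<n}\pi^{C_{2}}_{(n-j)\rho-1}\HZ=0$.  Each cell
therefore contributes a wedge summand $\HZ\wedge S^{n\rho}$.
\end{proof}

The functor $\M$ is the inverse of $\U$.  In particular it takes
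$H_{*}(\CP^{\infty};\Z)$ to $\HZ\wedge\CP^{\infty}_{+}$.

\subsection{Geometric fixed points}
\label{sec:geometric}

Let $\Phi$ be the geometric fixed point functor and put $E=\Phi\HZ$.
This is a ring spectrum with $\pi_{*}E=\F[u]$, where
$|u|=2$~\cite[Proposition~3.18]{HHR}.  The map from $E$ to the cofiber of
$u$ is the Postnikov truncation $q:E\to H\F$, which is a ring map.  As a
module over the fixed point spectrum $(\HZ)^{C_{2}}=H\Z$, the spectrum
$E$ is a wedge of Eilenberg--MacLane spectra, and so $q$ has a section.
For every space $X$ we therefore have exact sequences
\begin{equation}
\label{eq:modu}
0\to E_{n-2}X\xrightarrow{\ u\ }E_{n}X\xrightarrow{\ q\ }H_{n}X\to0.
\end{equation}

\begin{lem}
\label{lem:tate}
Let $f:P\to N$ be a map of $\HZ$-modules which is an equivalence of
underlying spectra.  If $P$ is pure, then $\pi_{*}\Phi f$ is injective.
\end{lem}

\begin{proof}
Consider the natural map $\tau_{P}:\Phi P\to\Phi F(EC_{2+},P)$ to the
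Tate spectrum.  Since $F(EC_{2+},f)$ is an equivalence, $\tau_{P}$
factors through $\Phi f$.  So it is enough to show that $\tau_{P}$ is
injective on homotopy.

A non-zero element of $\pi_{*}\Phi P$ remains non-zero after projection
to some wedge summand, so by naturality we may take
$P=\HZ\wedge S^{n\rho}$.  The invertible spectrum $S^{n\rho}$ can be
moved outside the function spectrum, so we may take $n=0$.  The fiber $D$
of $\HZ\to F(EC_{2+},\HZ)$ is non-equivariantly contractible, and hence
$\Phi D\simeq D^{C_{2}}$.  This is the fiber of the unit
$H\Z\to F(BC_{2+},H\Z)$, and its homotopy lies in negative degrees.  As
$E$ is connective, the map $\pi_{*}\Phi D\to\pi_{*}E$ is zero.
\end{proof}

\subsection{The lower bound}

For a $C_{2}$-space $Y$ and $n\ge0$ set
\[
A_{n}(Y)=\pi^{C_{2}}_{n\rho}(\HZ\wedge Y_{+}).
\]
There are natural homomorphisms
\[
H_{2n}(Y;\Z)\xleftarrow{\ \res\ }A_{n}(Y)
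\xrightarrow{\ \varphi\ }H_{n}(Y^{C_{2}}).
\]
The first forgets the action.  The second applies $\Phi$, giving an
element of $E_{n}(Y^{C_{2}})$, and then $q$.  Both preserve cross
products, and both send the class of a fixed point to the class of that
point.

\begin{prop}
\label{prop:criterion}
Let $Y$ be a $C_{2}$-space for which $H_{*}(Y;\Z)$ is free and
concentrated in even degrees.  Suppose that $L\subset A_{*}(Y)$ is a
graded subgroup which $\res$ maps isomorphically onto $H_{2*}(Y;\Z)$, and
consider
\[
\varphi:L/2\to H_{*}(Y^{C_{2}}).
\]
\begin{enumerate}
\item If $\varphi$ is surjective in degrees less than $d$, then it is
injective in degree $d$.
\item If $\varphi$ is surjective in all degrees, then $\HZ\wedge Y_{+}$
is pure.
\end{enumerate}
\end{prop}

\begin{proof}
A homogeneous basis of $L$ defines a pure module $P$ and an underlying
equivalence $f:P\to\HZ\wedge Y_{+}$.  The $\F[u]$-linear map
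\[
\psi=\pi_{*}\Phi f:(L/2)[u]\to E_{*}(Y^{C_{2}})
\]
is injective by Lemma~\ref{lem:tate}, and by~\eqref{eq:modu} its
reduction modulo $u$ is $\varphi$.

Suppose that $\varphi$ is surjective in degrees less than $d$.  Then so
is $\psi$, by induction on degree, since its target vanishes in negative
degrees.  Let $z\in L/2$ have degree $d$ and satisfy $\varphi z=0$.  Then
$\psi z=uw$ for some $w$ of degree $d-2$, and we can write $w=\psi z'$.
Injectivity of $\psi$ gives $z=uz'$ in $(L/2)[u]$, which forces $z=0$.
This proves~(1).

In case~(2) the map $\psi$ is bijective.  Thus $f$ is an equivalence on
underlying spectra and on geometric fixed points, and so is an
equivalence.
\end{proof}

\begin{rem}
The surjectivity hypothesis in~(1) cannot be omitted.  The orientation
class of $Y=S^{4\sigma}$ lifts to $A_{2}(Y)$, and $\varphi$ kills the
lift because $Y^{C_{2}}=S^{0}$.  For this reason the lower bound is
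applied inside the induction of \S\ref{sec:induction}.
\end{rem}

\section{The fixed point spaces $X_{k}$}
\label{sec:fixed}

We now return to the Real Wilson spaces.  We relate $X_{k}$ to $X_{k-1}$,
and produce a subgroup $L$ as in Proposition~\ref{prop:criterion} which
is also a subring.

\subsection{Real bordism}

The following facts are due to Araki (unpublished) and to Hu and Kriz.

\begin{thm}[{\cite[Theorems~2.28 and~4.11]{HK}}]
\label{thm:hk}
For every $n\in\Z$ the restriction
$\pi^{C_{2}}_{n\rho}\MUR\to\pi_{2n}MU$ is an isomorphism, and
$\pi^{C_{2}}_{n\rho-1}\MUR=0$.
\end{thm}

The first assertion says that $\pi_{0}X_{k}=\pi_{0}W_{k}=\Gamma_{k}$.
The case $n=0$ shows that the interchange map of
$S^{\rho}\wedge S^{\rho}$ acts as the identity on $\MUR$.  The ring
structure of $\MUR$ therefore makes $Y_{\bullet}$ a commutative graded
$MU^{*}$-algebra in the homotopy category of $C_{2}$-spaces, and so makes
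$\HZ\wedge Y_{\bullet+}$ a Hopf ring over $MU^{*}$.  The Real orientation
is an equivariant map $\CP^{\infty}\to Y_{1}$ refining the complex
orientation.  Its formal group law restricts to the universal one, so the
constants just described are the ones which classify that law, as
in~\cite{HH}.

Now map the cofibration sequence $C_{2+}\to S^{0}\to S^{\sigma}$ into
$S^{k\rho}\wedge\MUR$.  Since $k\rho-\sigma=(k-1)\rho+1$, the spaces of
equivariant maps form a fibration sequence $B_{k}\to X_{k}\to W_{k}$ with
\[
\Omega B_{k}\simeq X_{k-1},\qquad
\pi_{0}B_{k}=\pi^{C_{2}}_{(1-k)\rho-1}\MUR=0.
\]
It restricts to a fibration sequence of connected spaces
\begin{equation}
\label{eq:fibration}
B_{k}\to X_{k}'\to W_{k}'.
\end{equation}
The base is simply connected, since $MU$ has no odd homotopy.

\subsection{Lifting the generators}
\label{sec:lifting}

\begin{lem}
\label{lem:lift}
The map $\res:A_{n}(Y_{k}')\to H_{2n}(W_{k}';\Z)$ is surjective.
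\end{lem}

\begin{proof}
Collapsing the other components to the base point makes $Y_{k}'$ an
equivariant retract of $Y_{k}$, so it suffices to treat $Y_{k}$.  The
image of $\res$ in $H_{*}(W_{\bullet};\Z)$ is a subgroup.  It is closed
under $*$ and $\circ$, because these are induced by equivariant maps.  It
contains each $[a]$ because each component of $W_{k}$ has a fixed point.
It contains each $b_{i}$ because the orientation is equivariant and
$\HZ\wedge\CP^{\infty}_{+}$ is pure.  By Theorem~\ref{thm:rw}(2) it is
everything.
\end{proof}

The addition of $Y_{k}$ makes $A_{*}(Y_{k})$ a graded ring, and $\res$
and $\varphi$ ring homomorphisms.  This ring is commutative: the
interchange of $S^{m\rho}$ and $S^{n\rho}$ has underlying degree $1$, and
so by Lemma~\ref{lem:pure} induces the identity of
$\HZ\wedge S^{(m+n)\rho}$.

Choose lifts $\bar y_{i}\in A_{*}(Y_{k}')$ of the generators $y_{i}$
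in~\eqref{eq:poly}.  Together with the classes of fixed points they
define a ring homomorphism
\[
\Z[\Gamma_{k}]\otimes\Z[\bar y_{1},\bar y_{2},\dots]\to A_{*}(Y_{k})
\]
whose composite with $\res$ is an isomorphism.  Its image $L_{k}$
therefore satisfies the hypothesis of Proposition~\ref{prop:criterion}.
Set
\[
R_{k}'=\F[\bar y_{1},\bar y_{2},\dots],\qquad
R_{k}=L_{k}/2=\F[\Gamma_{k}]\otimes R_{k}'.
\]
The algebra $R_{k}'$ has $p(n-k)$ generators in each degree $n\ge1$.  The
fixed point space of $Y_{k}'$ is $X_{k}'$, since
$\pi_{0}X_{k}=\pi_{0}W_{k}$.  Hence the map of augmented algebras
\[
\varphi_{k}:R_{k}\to H_{*}X_{k}=\F[\Gamma_{k}]\otimes H_{*}X_{k}'
\]
given by $\varphi$ is the identity of $\F[\Gamma_{k}]$ tensored with a
map $\varphi_{k}':R_{k}'\to H_{*}X_{k}'$.  No compatibility between the
choices for different $k$ will be needed.

\section{Proof of the main theorems}
\label{sec:proof}

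Both theorems will follow from the next statement.

\begin{prop}
\label{prop:main}
For every $k\in\Z$ the map $\varphi_{k}:R_{k}\to H_{*}X_{k}$ is an
isomorphism.
\end{prop}

\subsection{Poincar\'e series}
\label{sec:series}

The Poincar\'e series of $R_{k}'$ is
\[
g_{k}(\alpha)=\prod_{n\ge1}(1-\alpha^{n})^{-p(n-k)},
\]
and that of $H_{*}W_{k}'$ is $g_{k}(\alpha^{2})$.

The algebra $R_{k-1}$ is a tensor product of Laurent polynomial algebras
on generators of degree $0$ and polynomial algebras on generators of
positive degree.  For each $n\ge1$ there are $p(n-k)$ generators of
degree $n-1$.  So $\Tor^{R_{k-1}}_{*,*}(\F,\F)$ is an exterior algebra
with $p(n-k)$ generators of bidegree $(1,n-1)$, and its Poincar\'e series
with respect to total degree is
\[
e_{k}(\alpha)=\prod_{n\ge1}(1+\alpha^{n})^{p(n-k)}.
\]
Comparing factors gives
\begin{equation}
\label{eq:count}
e_{k}(\alpha)\,g_{k}(\alpha^{2})=g_{k}(\alpha).
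\end{equation}

\subsection{The induction}
\label{sec:induction}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
In degree $0$ the map $\varphi_{k}$ is the identity of $\F[\Gamma_{k}]$.
Let $d\ge1$, and assume that for all $k$ the map $\varphi_{k}$ is
bijective in degrees less than $d$.  Fix $k$.  By
Proposition~\ref{prop:criterion}(1) the map $\varphi_{k}$, and hence
$\varphi_{k}'$, is injective in degree $d$.  Since $(R_{k}')_{d}$ is
finite dimensional, it remains to show that
$\dim H_{d}X_{k}'\le\dim(R_{k}')_{d}$.

The space $B_{k}$ is connected, with loop space $X_{k-1}$, so there is a
bar spectral sequence
\[
\Tor_{s,t}^{H_{*}X_{k-1}}(\F,\F)\Rightarrow H_{s+t}B_{k}.
\]
The map $\varphi_{k-1}$ induces an isomorphism of bar complexes in
internal degrees $t<d$, and hence an isomorphism on $\Tor_{s,t}$ for
$t<d$.  It also induces one on $\Tor_{0,*}=\F$.  These two cases cover
all bidegrees with $s+t\le d$.  Writing $[\alpha^{j}]$ for the
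coefficient of $\alpha^{j}$, we find that
\[
\dim H_{j}B_{k}\le[\alpha^{j}]\,e_{k}(\alpha)\qquad\text{for } j\le d.
\]
The Serre spectral sequence of~\eqref{eq:fibration} and the
identity~\eqref{eq:count} now give
\begin{align*}
\dim H_{d}X_{k}'
&\le\sum_{i+j=d}\dim H_{i}W_{k}'\cdot\dim H_{j}B_{k}\\
&\le[\alpha^{d}]\,g_{k}(\alpha^{2})e_{k}(\alpha)
=[\alpha^{d}]\,g_{k}(\alpha)=\dim(R_{k}')_{d}.
\end{align*}
So $\varphi_{k}'$, and with it $\varphi_{k}$, is bijective in degree $d$.
\end{proof}

\subsection{Purity and the Hopf ring}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The module $\HZ\wedge Y_{k+}$ is pure by Propositions~\ref{prop:main}
and~\ref{prop:criterion}(2).  The class of the base point is part of a
basis of $H_{*}(W_{k};\Z)$.  By Lemma~\ref{lem:pure} the corresponding
map $\HZ\to\HZ\wedge Y_{k+}$ is the inclusion of a wedge summand with
pure complement, so its cofiber $\HZ\wedge Y_{k}$ is pure as well.
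\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
We now know that the Hopf ring $\HZ\wedge Y_{\bullet+}$ and its curve
\[
\HZ\wedge\CP^{\infty}_{+}\to\HZ\wedge Y_{1+}
\]
lie in the category of pure modules.  The symmetric monoidal equivalence
$\U$ of Lemma~\ref{lem:pure} takes them to $H_{*}(W_{\bullet};\Z)$ and
the curve of the complex orientation.  It therefore gives a bijection
between curve preserving maps of Hopf rings over $MU^{*}$
\[
\M(\RW)\to\HZ\wedge Y_{\bullet+}
\qquad\text{and}\qquad
\RW\to H_{*}(W_{\bullet};\Z),
\]
under which isomorphisms correspond to isomorphisms.  By the definition
of $\RW$ there is exactly one map of the second kind, and by
Theorem~\ref{thm:rw}(2) it is an isomorphism.
\end{proof}

The map constructed in~\cite{HH} is a curve preserving map of Hopf rings
over $MU^{*}$, so by uniqueness it is the isomorphism just obtained.

\appendix

\section{Conventions and standard tools}

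\subsection*{Spaces and indexing}

All $C_{2}$-spaces are taken to be $C_{2}$-CW complexes, and $\CP^{n}$
carries complex conjugation.  The component $Y'$ of a pointed
$C_{2}$-space is formed in the underlying space.  Our index $k$
corresponds to the index $2k$ of~\cite{HH}; in particular $X_{k}$ is
called $X^{2k}$ there.

\subsection*{Equivariant spectra}

Equivariant spectra are genuine, and maps of modules are taken in the
homotopy category.  The functor $\Phi$ preserves wedges and cofibration
sequences, is symmetric monoidal, and satisfies
$\Phi\Sigma^{\infty}Z\simeq\Sigma^{\infty}Z^{C_{2}}$.  In particular
$\Phi S^{n\rho}\simeq S^{n}$.  There is a natural cofibration sequence
\[
D_{hC_{2}}\to D^{C_{2}}\to\Phi D,
\]
whose second map is a ring map when $D$ is a ring spectrum.  It shows
that $D^{C_{2}}\simeq\Phi D$ when $D$ is non-equivariantly contractible,
and that $\Phi$ and the underlying spectrum together detect equivalences.
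See~\cite[\S2.5]{HHR}.

\subsection*{Spectral sequences}

For a connected pointed space $B$, the skeleton filtration of the bar
construction on $\Omega B$ gives a first quadrant spectral sequence
converging to $H_{*}B$, with
$E^{2}_{s,t}=\Tor_{s,t}^{H_{*}\Omega B}(\F,\F)$~\cite{RS}.  The loop
space need not be connected.  For a fibration sequence $B\to X\to W$ with
$W$ simply connected, the Serre spectral sequence converges to $H_{*}X$
and has $E^{2}_{i,j}=H_{i}W\otimes H_{j}B$.  In both cases we use only
that the abutment is no larger than the $E^{2}$-term.

\end{document}
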